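# An untruncated gap equation for the classically conformal Higgs sector: *the electroweak scale and the Higgs mass at arbitrary 't Hooft coupling*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Frasca, Ghoshal and Groote obtained a Higgs mass for a classically conformal scalar sector by closing the Dyson–Schwinger equations at the two-point function. We prove a gap equation for the same theory without any closure, for an $N$-component field with a lattice cutoff $\Lambda$. Its relative error vanishes with the quartic coupling $\lambda$, uniformly in $N$, for 't Hooft coupling $g=(N+2)\lambda$ in any bounded range. It therefore covers both the weakly coupled Higgs doublet and the strongly coupled theory at large $N$. The vacuum expectation value is $v_0^2\simeq W(g)\Lambda^2$ with an explicit function $W$. The effective potential takes the Standard Model form with $m_H^2\simeq2\lambda v_0^2/[1+(g/16\pi^2)\ln(\Lambda^2/m_H^2)]$. A scale is generated, but it is not exponentially small.

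---

Since the work of Coleman and Weinberg [1], classically conformal theories have been candidates for the origin of the electroweak (EW) scale. Chatterjee, Frasca, Ghoshal and Groote [2] proposed that the quartic self-interaction alone can generate this scale. Using the Dyson–Schwinger method of Ref. [3] for one real field, they dropped the connected three- and four-point functions. They found a Higgs mass of the form $m_H^2\propto\Lambda^2e^{-{\rm const}/\lambda}$ and argued that the mechanism extends to the doublet. The omitted terms were not estimated.

The usual approach to a strongly coupled Higgs sector is the $1/N$ expansion. The leading gap equation goes back to Coleman, Jackiw and Politzer [4]. Its corrections and the resulting Higgs mass bounds have been computed formally [5–7]. On the rigorous side, Kupiainen [8] justified the expansion above the spherical critical temperature and proved that the critical temperature converges. Recent large-$N$ results include Refs. [9–11]. At fixed $N$ and small $\lambda$, the approach to the critical point from the symmetric phase is under control [12].

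To our knowledge, none of these rigorous results resolves the conformal point. At large $N$ it lies at relative distance $1/N$ from the transition, so the leading order cannot even decide whether the symmetry is broken. In this note we prove the equation of state in that window, including the $1/N$ shift of the transition.

We work on $\mathbb Z^4$ in units $\Lambda=1$, where $1/\Lambda$ is the lattice spacing. The field is $\phi_x\in\mathbb R^N$, with $\sigma=\phi^1$, and the action is

$$
S=\sum_x\Big[\frac12\sum_{j=1}^4|\phi_{x+e_j}-\phi_x|^2+\frac\lambda4\big(|\phi_x|^2-\kappa\big)^2-h\sigma_x\Big],\qquad \kappa=(N+2)c-\theta. \tag{1}
$$

Here $C$ is the massless propagator, with $\hat C(p)=1/\hat p^2$ and $\hat p^2=\sum_j4\sin^2(p_j/2)$, and $c=C(0)$. Momentum integrals run over $[-\pi,\pi]^4$ with measure $d^4p/(2\pi)^4$.

The conformal point is $\theta=0$. There the quadratically divergent tadpole is subtracted, as it is by dimensional regularisation in Ref. [2], and no mass term remains. Indeed, for $N=1$ the Gaussian closure of (1) gives $6\lambda B(m_H^2)=1$, where

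$$
B(s)=\int\frac1{\hat p^2(\hat p^2+s)}=\frac1{16\pi^2}\ln\frac1s+O(1)\qquad(s\to0).
$$

This is the lattice form of Eq. (7) of Ref. [2], and its solution is exponentially small.

Let $f(h)=\lim|V|^{-1}\ln Z$ be the convex free energy. Put $v=f'(h)$ and $v_0=f'(0+)$, and let the effective potential $U$ be the Legendre transform of $f$. With $g=(N+2)\lambda$, define

$$
\Pi(q)=\int_k\hat C(k)\hat C(q-k),\qquad J(p)=2\int_q\hat C(p-q)\frac{g\Pi(q)}{1+g\Pi(q)},
$$

$$
W(g)=J(0)+g\int_p\hat C(p)^2\,[J(0)-J(p)]. \tag{2}
$$

**Theorem.** *For every $A\ge1$ there are $K,\lambda_0>0$ such that the following holds for all $N\ge1$. Let $0<\lambda\le\lambda_0$, $g\le A$ and $|\theta|\le Ag$. Let $h>0$ be a point where $f$ is differentiable and $s:=h/v\le A\lambda g$. Define $\rho$ by*

$$
v^2+\theta=W(g)+\frac s\lambda\,\big[1+gB(s)\big]+\rho. \tag{3}
$$

*(i) If $v^2\ge g\lambda^{1/3}$, then $|\rho|\le Kg\lambda^{1/13}$.*

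*(ii) If $N\ge2$, then $\rho\ge-Kg\lambda^{1/13}$, whatever the value of $v$.*

The function $W(g)$ lies between two positive multiples of $g$ on $(0,A]$, so the error is small relative to it. The proof is in the appendices. Combining infrared bounds [13] with integration by parts is an idea from Refs. [14, 15]. Here the bubble chain is summed inside an exact identity, and the remainder is estimated uniformly in $N$. Monotonicity of the Goldstone self-energy then controls the low momenta.

We first determine the vacuum by letting $h\downarrow0$. For $N\ge2$, Appendix A gives $s\le\lambda(v^2+\theta)$. Hence the condition on $s$ holds for small $h$, after enlarging $A$, even if $v_0=0$. Parts (i) and (ii) give

$$
v_0^2=\max\{W(g)-\theta,\,0\}+O(g\lambda^{1/13}). \tag{4}
$$

Appendix C shows that (4) also holds for $N=1$ at $\theta=0$. The conformal theory is therefore in the broken phase, with $v_0^2\simeq W(g)\Lambda^2$.

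Next we determine the Higgs mass at $\theta=0$. Let $m_H$ be the unique positive solution of

$$
\boxed{\;m_H^2=\frac{2\lambda\,W(g)\,\Lambda^2}{1+gB(m_H^2/\Lambda^2)}\;} \tag{5}
$$

Return to $\Lambda=1$, set $h=tm_H^2v_0$ with $t>0$ fixed, and write $v=rv_0$ with $r\ge1$. Then $s=tm_H^2/r$, and (3) shows that $r$ is bounded. Thus $B(s)=B(m_H^2)+O(1)$, while $B(m_H^2)\to\infty$ as $\lambda\to0$. Equation (3) becomes $r(r^2-1)=2t+o(1)$. Integrating $U'(v)=h$ gives

$$
U(rv_0)-U(v_0)=\frac{m_H^2v_0^2}{8}\Big[(r^2-1)^2+o(1)\Big]. \tag{6}
$$

This holds uniformly for bounded $r\ge1$ and $g\le A$. The exact effective potential thus approaches the Standard Model potential, and $m_H^2$ is its curvature at the minimum.

For strong coupling, fix any $g$ and let $N\to\infty$. All orders in $g$ contribute to $v_0$, and (5) yields

$$
\frac{m_H^2}{v_0^2}=\frac{32\pi^2+o(1)}{N\ln(\Lambda^2/m_H^2)}. \tag{7}
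$$

The bare coupling has dropped out of this ratio. Equation (7) is the familiar large-$N$ triviality formula [7, 16], here proved at the conformal point.

At fixed $N$ we have $W(g)\simeq2gI$. Here $I=\sum_xC(x)^3\approx4.04\times10^{-3}$ is the lattice sunset integral [17]. For the Higgs doublet, $N=4$, this gives

$$
v_0^2\simeq12I\lambda\Lambda^2,\qquad m_H\simeq\sqrt{24I}\,\lambda\Lambda\approx0.31\,\lambda\Lambda. \tag{8}
$$

If the leading terms are used at the measured $v_0$ and $m_H$, then $\Lambda\approx3$ TeV.

For $N=1$ the result is $m_H^2\simeq12I\lambda^2\Lambda^2$, which replaces the exponential law of Ref. [2]. The difference comes from the omitted three-point function at coincident points. It is asymptotic to $-6I\lambda v$, and it is this term that balances $v^3$ in the one-point equation.

In summary, the untruncated conformal Higgs sector does generate a scale and a symmetry-breaking potential. Up to a logarithm, that scale is a power of $\lambda$ and $g$ times the cutoff. Within the range of the theorem, the mechanism does not produce an exponential hierarchy.

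The result has definite limits. Strong coupling means large $g$ at large $N$, and the doublet at large $\lambda$ is not covered. The Higgs mass is defined through (6), and we prove nothing about a propagator pole. Gauge and Yukawa couplings are absent, and $W$ depends on the choice of cutoff. Finally, $K$ and $\lambda_0$ are not computed, so the numerical value of $\Lambda$ above is only indicative.

## Appendix A. Dyson–Schwinger equations and a priori bounds

We write $a\lesssim b$ if $|a|\le Kb$ with $K$ depending only on $A$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le K_\varepsilon\lambda^{-\varepsilon}b$ for every $\varepsilon>0$. Constants in bounds on $L^q$ norms $\|\cdot\|_q$ may also depend on $q$. Note that $N\le A/\lambda$ and $g\ge3\lambda$.

Expectations refer to a subsequential limit of periodic boxes of even side. This state is invariant under translations and under $O(N-1)$. Put

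$$
\tilde\phi=\phi-ve_1,\qquad u=|\phi|^2-\kappa,\qquad F=\lambda u\phi-he_1,\qquad E=-\Delta\phi+F.
$$

Let $\pi$ be one transverse component. Let $G_i$ be the connected two-point function of $\phi^i$, written $G_L$ for $i=1$ and $G_T$ otherwise. Terms involving transverse components are absent for $N=1$. For polynomial $Q$, the Dyson–Schwinger equations are

$$
\langle E^i_xQ\rangle=\langle\partial Q/\partial\phi_x^i\rangle. \tag{A1}
$$

**Gaussian domination.** Let $V$ be the one-site potential, including the field term. The theorem of Fröhlich, Simon and Spencer [13] gives

$$
\Big\langle e^{-\sum_x[V(\phi_x+\gamma_x)-V(\phi_x)]}\Big\rangle\le1,\qquad
\big\langle e^{\tilde\phi(k)}\big\rangle\le e^{(k,Ck)/2}. \tag{A2}
$$

On the torus these hold for all $\gamma$ and for all $k$ of zero sum. The spatial mean of $\phi$ converges in probability to $ve_1$. In the longitudinal direction this follows from differentiability of $f$. In the transverse directions it follows from the rotation Ward identity $\hat G_T(0)=\langle\sigma\rangle/h$.

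By Fatou's lemma, (A2) holds in the limit for all exponentially decaying $\gamma$ and $k$. In particular $\|\tilde\phi^i_x\|_q\lesssim1$. Averaging over a Gaussian $k$ supported at one site gives, for $0\le t<1/2c$,

$$
\langle e^{t|\tilde\phi_x|^2}\rangle\le(1-2tc)^{-N/2}. \tag{A3}
$$

**Two-point functions.** Put $M_i=\lambda\langle u+2(\phi^i)^2\rangle$, and let $\hat S_O$ denote the spectral density of an observable $O$. By (A1), $\langle E^i\phi^i\rangle=1$ and $\langle E^iE^i\rangle=\hat p^2+M_i$ in momentum space. The Cauchy–Schwarz inequality and (A2) give

$$
\frac1{\hat p^2+M_i}\le\hat G_i\le\hat C,\qquad \hat S_{F^i}=M_i-\hat p^2(1-\hat p^2\hat G_i)\le M_i. \tag{A4}
$$

Hence $\delta_i:=c-G_i(0)$ satisfies $0\le\delta_i\le M_iB(M_i)$, and $|G_i(x)-C(x)|\le\delta_i$. The definition of $u$ gives the sum rule

$$
v^2+\theta=\langle u\rangle+2c+\delta_L+(N-1)\delta_T. \tag{A5}
$$

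It follows that $M_T\le\lambda(\langle u\rangle+2c)\le\lambda(v^2+\theta)$ and $M_L\le\lambda(3v^2+\theta)$. Thus $M_i\lesssim\alpha$, where

$$
\alpha=\lambda w^2,\qquad w^2=v^2+g.
$$

The Goldstone self-energy $\omega=1/\hat G_T-\hat p^2$ satisfies

$$
s\le\omega\le M_T,\qquad \omega\text{ is even and nondecreasing in each }|p_j|. \tag{A6}
$$

To see this, work on the torus. Minimising the variance of $E^\pi-t\pi$ at fixed momentum gives $M_T-\omega(p)=\min_t\hat S_{F^\pi-t\pi}(p)$. The transfer matrix is positive. The spectral density of any one-site observable is therefore a positive superposition of Poisson kernels in each $p_j$, and is nonincreasing in $|p_j|$. The minimum over $t$ inherits this property. The Ward identity gives $\omega(0)=h/\langle\sigma\rangle$. These uniformly bounded monotone functions converge almost everywhere along a subsequence, which proves (A6).

**A first bound on $v$.** Take $Q=\phi^i_x$ in (A1) and sum over $i$:

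$$
\sum_i\int\hat p^2\hat G_i+\lambda\langle u^2\rangle+\lambda\kappa\langle u\rangle-hv=N.
$$

By (A4), the first term is at least $N-c\sum_iM_i$. Also $\sum_iM_i=\lambda[(N+2)\langle u\rangle+2\kappa]$. Therefore

$$
\langle u^2\rangle\le\theta\langle u\rangle+2c\kappa+sv^2/\lambda,
$$

so $\langle u^2\rangle\lesssim N+v^2$. Since $\delta_L\le c$ and $M_T\le\lambda(\|u\|_2+2c)$, (A5) gives $v^2\prec1+\|u\|_2$. Combining the two bounds,

$$
v^2\prec\sqrt N,\qquad \|u\|_2\prec\sqrt N. \tag{A7}
$$

**The remainder field.** Let $\mu=\lambda^2$ and $C_\mu=(-\Delta+\mu^2)^{-1}$. Define

$$
X=C_\mu(\mu^2\tilde\phi-F),\qquad Y=ve_1+X,\qquad D_x^i=\sum_zC_\mu(x-z)\frac\partial{\partial\phi_z^i}.
$$

Then $\langle X\rangle=0$ and $\phi=Y+C_\mu E$, so (A1) becomes

$$
\langle\phi^i_xQ\rangle=\langle Y_x^iQ\rangle+\langle D_x^iQ\rangle. \tag{A8}
$$

This extends to polynomials in $\phi$ and $X$, because $C_\mu$ decays exponentially. We claim that, for every fixed $q$,

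$$
\|X^i\|_2\prec\sqrt\alpha,\qquad\|X^i\|_q\prec\lambda^{1/4}. \tag{A9}
$$

By (A2), the term $\mu^2C_\mu\tilde\phi$ has all norms $O(\mu)$. The first bound then follows from (A4) and $\int\hat C_\mu^2\prec1$.

For the second bound, put $\gamma_z=tC_\mu(z)e_i$ in (A2), with $|t|=\lambda^{-1/4+\varepsilon}$. Expanding the quartic potential shows that $\langle e^{-t(C_\mu F^i)_0-R}\rangle\le1$, where

$$
R=\frac{\lambda t^2}2\sum_zC_\mu(z)^2\big[\max(u_z,0)+3(\phi_z^i)^2\big]+\frac34\lambda t^4\sum_zC_\mu(z)^4.
$$

The last term is bounded. The total weight in the first sum is at most $\lambda^{1/2+\varepsilon}$ for small $\lambda$. Moreover,

$$
u\le2v^2+\tilde\sigma^2+(|\tilde\phi|^2-Nc)+\theta.
$$

Jensen's inequality, (A3), (A7) and $N\lambda\le A$ now give $\langle e^R\rangle\lesssim1$. By Cauchy–Schwarz, $\langle e^{-t(C_\mu F^i)_0/2}\rangle\lesssim1$ for both signs of $t$. This proves (A9).

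Interpolating between the two bounds in (A9) gives

$$
\|X^i\|_{4}^2\prec\sqrt\alpha\,\lambda^{1/4},\qquad
\langle|X^i_x|^2|X^1_0|\rangle\prec\alpha\lambda^{1/4},\qquad
\|X^i_0\tilde\phi^i_z\|_2\prec\sqrt\alpha. \tag{A10}
$$

**The singlet equation.** Apply (A8) to both factors of $|\phi_x|^2$. Since $\sum_i\partial F^i/\partial\phi^i=gu+{\rm const}$, we have

$$
D_x\cdot X_x=-g\sum_zC_\mu(x-z)^2u_z+{\rm const}.
$$

Constants drop out of covariances. We obtain the exact identity

$$
{\rm Cov}\Big(u_x+g\sum_zC_\mu(x-z)^2u_z,\;Q\Big)={\rm Cov}(|Y_x|^2,Q)+2\langle Y_x\cdot D_xQ\rangle+\langle D_x\cdot D_xQ\rangle. \tag{A11}
$$

The convolution on the left is inverted by the kernel $H$ with $\hat H=1/(1+g\Pi_\mu)$, where $\Pi_\mu=\hat C_\mu*\hat C_\mu\ge0$.

This kernel satisfies $\sum_x|H(x)|\prec1$. Indeed, $|\partial^\beta\hat C_\mu|\lesssim(|p|+\mu)^{-2-|\beta|}$. Place the derivatives in $\Pi_\mu$ on the factor with the larger momentum. This gives $|\partial^\beta\Pi_\mu|\lesssim(|p|+\mu)^{-|\beta|}$ for $1\le|\beta|\le5$, and $\hat H$ obeys the same bounds. A dyadic partition splits $H$ into $O(\ln(1/\mu))$ pieces, each of bounded $\ell^1$ norm.

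Finally, $0\le C(x)-C_\mu(x)\le\min\{C(x),\mu^2B(\mu^2)\}$. Hence $\int(\hat C-\hat C_\mu)\prec\mu^2$ and $\sum_xC(C^2-C_\mu^2)\prec\mu^2$. Uniformly in $p$, it follows that

$$
2\sum_xH(x)C_\mu(x)e^{ipx}=2c-J(p)+O_\prec(\mu^2). \tag{A12}
$$

## Appendix B. Dyson–Schwinger equation for the one-point function

Take $Q=\sigma_0$ in (A11). The right side is $2vC_\mu(x)+{\rm Cov}(|Y_x|^2,\sigma_0)$. By (A8),

$$
{\rm Cov}(|Y_x|^2,\sigma_0)=\langle X_0^1|Y_x|^2\rangle+2\langle Y_x\cdot D_0^1X_x\rangle.
$$

By (A9) and (A10), the first term is $O_\prec(v\alpha+N\alpha\lambda^{1/4})$. In the second term,

$$
D_0^1X_x^i=\sum_zC_\mu(z)C_\mu(x-z)\big[(\mu^2-\lambda u_z)\delta^{i1}-2\lambda\sigma_z\phi^i_z\big],
$$

and $\sum_zC_\mu(z)C_\mu(x-z)\prec1$. The part $ve_1$ of $Y$ contributes $O_\prec(v|\mu^2-M_L|)$, which is $O_\prec(v\alpha)$. By Cauchy–Schwarz and (A7), the part $X$ contributes $O_\prec(\lambda N\sqrt\alpha\,(1+v))$.

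Convolving with $H$ and using (A12), we find

$$
{\rm Cov}(u_0,\sigma_0)=v\,[2c-J(0)]+O_\prec\big(\lambda w^3+g\lambda^{1/4}w^2+g\lambda^{1/2}w\big). \tag{B1}
$$

The one-point equation $\langle F^1\rangle=0$ reads

$$
\langle u\rangle=\frac s\lambda-\frac{{\rm Cov}(u_0,\sigma_0)}v. \tag{B2}
$$

We first use this to improve (A7). Suppose that $v^2\ge g$. Since $J(0)\lesssim g$, (B1) and (B2) give

$$
\langle u\rangle+2c\prec g+\lambda v^2+g\lambda^{1/4}v.
$$

Because $M_T\le\lambda(\langle u\rangle+2c)$ and $N\lambda\le A$, the same bound holds for $(N-1)\delta_T$. Also $\delta_L\prec\lambda v^2$. Insert these bounds in (A5) and absorb the terms containing $v$ into the left side. The result, which is trivial if $v^2<g$, is

$$
v^2\prec g,\qquad\alpha\prec\lambda g,\qquad\delta_L,\delta_T\prec\lambda g. \tag{B3}
$$

Define

$$
\bar s=\lambda\,[\langle u\rangle+2c-J(0)].
$$

Then (B1)–(B3) give

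$$
\frac{\bar s-s}\lambda\prec\frac{g^{3/2}\lambda^{1/4}}v. \tag{B4}
$$

In particular, $(\bar s-s)/\lambda\prec g\lambda^{1/12}$ whenever $v^2\ge g\lambda^{1/3}$.

## Appendix C. Dyson–Schwinger equation for the Goldstone propagator

Put $\tau(p)=J(0)-J(p)$. The functions $\hat C$ and $\Pi$ are even and nonincreasing in each $|p_j|$, a property that convolution preserves. Hence $\tau\ge0$. Hölder's inequality with $\nabla\hat C\in L^{5/4}$ and $\Pi\in L^5$ gives

$$
0\le\tau(p)\lesssim g|p|. \tag{C1}
$$

Thus (2) converges, and $g\lesssim J(0)\le W(g)\lesssim g$.

**A local estimate.** Let $N\ge2$, and put $\Psi=\sum_{i\ge2}\phi^i_0\phi_z^i$. Applying (A8) to the factors $\phi_0^i$ gives

$$
{\rm Var}\,\Psi={\rm Cov}\Big(\sum_{i\ge2}X^i_0\phi^i_z,\Psi\Big)+\sum_{i\ge2}\langle\phi_z^iD_0^i\Psi\rangle.
$$

The last sum is $O(N)$. By (A10) and (B3), the first term is $O_\prec(\sqrt{N\,{\rm Var}\,\Psi})$. Hence ${\rm Var}\,\Psi\prec N$ uniformly in $z$.

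Now take $Q=\pi_0\pi_z$ in (A11). By $O(N-1)$ invariance, Cauchy–Schwarz and (A10),

$$
{\rm Cov}(|Y_x|^2,Q)=\frac{{\rm Cov}(|Y_x|^2,\Psi)}{N-1}\prec\frac{v\sqrt\alpha+N\sqrt\alpha\,\lambda^{1/4}}{\sqrt N}\prec g\lambda^{1/4}.
$$

The middle term of (A11) is $O_\prec(\alpha)$, because

$$
\langle X_x^\pi\pi_z\rangle=\langle X^\pi_xX^\pi_z\rangle+\langle D^\pi_zX^\pi_x\rangle\prec\alpha.
$$

The last term of (A11) equals $2C_\mu(x)C_\mu(x-z)$.

We convolve with $H$ and insert the result in

$$
\langle F^\pi_0\pi_z\rangle=\lambda\langle u\rangle G_T(z)+\lambda\,{\rm Cov}(u_0,\pi_0\pi_z).
$$

Here $\langle u\rangle\prec1$ and $G_T-C\prec\lambda g$. Using (A12), we obtain, uniformly in $z$,

$$
\langle F^\pi_0\pi_z\rangle=\int e^{ipz}\hat C(p)\,[\bar s+\lambda\tau(p)]+O_\prec(g\lambda^{5/4}).
$$

By (A1), the Fourier transform of the left side is $\omega/(\hat p^2+\omega)$. Therefore, for any smooth periodic $k$ with Fourier coefficients $\check k$,

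$$
\int k\Big[\frac\omega{\hat p^2+\omega}-\frac{\bar s+\lambda\tau}{\hat p^2}\Big]\prec g\lambda^{5/4}\sum_z|\check k(z)|. \tag{C2}
$$

**Low momenta.** Set $P=\lambda^{1/12}$ and $\eta=g\lambda^{13/12}$. Choose a smooth bump $k\ge0$ with $\int k=1$, supported where $P\le p_j\le2P$ for all $j$. Then $\sum|\check k|\lesssim P^{-4}$, and $\int k\hat C$ is of order $P^{-2}$.

By (C1), (C2) and $\omega\prec\lambda g$, the average of $\omega-\bar s$ with weight $k\hat C$ is

$$
O_\prec\big(\lambda gP+\lambda^2g^2P^{-2}+g\lambda^{5/4}P^{-2}\big)=O_\prec(\eta).
$$

The monotonicity in (A6) extends the upper bound to all smaller momenta:

$$
s\le\omega(p)\le\bar s+O_\prec(\eta)\qquad\text{for }|p|_\infty\le P. \tag{C3}
$$

In particular $\bar s-s\ge-O_\prec(\eta)$, with no condition on $v$.

**The Goldstone tadpole.** Let $0\le\chi\le1$ be a smooth cutoff that vanishes for $|p|_\infty\le P/2$ and equals one for $|p|_\infty\ge P$. We have

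$$
\delta_T=\int\hat C\,\frac\omega{\hat p^2+\omega},\qquad sB(s)=\int\hat C\,\frac s{\hat p^2+s}.
$$

Apply (C2) with $k=\chi\hat C$, for which $\sum|\check k|\lesssim P^{-2}$. By (C1), $\lambda\int(1-\chi)\hat C^2\tau\lesssim\eta$. Also $s^2P^{-2}\lesssim\eta$. The quantity $d:=\delta_T-sB(s)-\lambda\int\hat C^2\tau$ therefore satisfies

$$
d=(\bar s-s)\int\chi\hat C^2+\int(1-\chi)\Big[\frac1{\hat p^2+s}-\frac1{\hat p^2+\omega}\Big]+O_\prec(\eta).
$$

Here $\int\chi\hat C^2\prec1$. The second integral lies between $0$ and $bB(b)$, where $b$ is the supremum of $\omega-s$ on $|p|_\infty\le P$. By (C3),

$$
-O_\prec(\eta)\le d\le O_\prec(|\bar s-s|+\eta). \tag{C4}
$$

**Proof of the theorem.** The sum rule (A5) can be written as

$$
v^2+\theta=\frac{\bar s}\lambda+J(0)+\delta_L+(N-1)\delta_T.
$$

Compare this with (3) and use (B3). For $N\ge2$,

$$
\rho=\frac{\bar s-s}\lambda+\frac g\lambda\,d+O_\prec(\lambda g).
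$$

Equations (C3) and (C4) give $\rho\ge-O_\prec(g\lambda^{1/12})$, which proves (ii). If $v^2\ge g\lambda^{1/3}$, then (B4) and (C4) give $\rho\prec g\lambda^{1/12}$, which proves (i).

For $N=1$, the terms $gsB(s)/\lambda$ and $g\int\hat C^2\tau$ are both $O_\prec(\lambda g)$. Hence $\rho=(\bar s-s)/\lambda+O_\prec(\lambda g)$, and (i) follows from (B4). $\square$

It remains to check (4) for $N=1$ and $\theta=0$. By (A4), which needs no condition on $s$,

$$
\lambda^2\langle u^2\sigma^2\rangle-h^2=\langle F^2\rangle\le3\lambda v^2.
$$

Condition $\sigma_0$ on all other sites. The logarithm of its density has second derivative $-8-\lambda(3\sigma_0^2-\kappa)$, which is uniformly bounded below on $[-2,2]$. The density is therefore uniformly bounded on $[-1,1]$. The zeros of $u\sigma$ lie inside that interval, so $\langle u^2\sigma^2\rangle$ is bounded away from zero. Letting $h\downarrow0$ gives $v_0^2\gtrsim\lambda$, and part (i) applies.
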